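\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}

\title{The lack of compactness of the fractional Nirenberg equation without a flatness hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.} We study the prescribed $\sigma$-curvature equation on $S^n$, for $n\ge2$ and $0<\sigma<n/2$. In high dimensions, the known descriptions of its lack of compactness assume that the prescribed function $K$ is Morse, or flat of a controlled order at its critical points. We remove these assumptions for real-analytic data. For every positive nonconstant real-analytic $K$ and all but countably many $\sigma$, the solutions of bounded energy, or of bounded Morse index, form a compact set. The critical set of $K$ is arbitrary. If $\Delta K\neq0$ on the critical set and $n-2\sigma>2$, the conclusion holds for every irrational $\sigma$. Under the same condition on $K$ it holds for the scalar curvature in dimensions $n=5$ and $n\ge7$, after a generic constant is added to $K$. The proof combines a balancing law for arbitrary configurations of bubbles with resolution of singularities.\\
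{\bf MSC 2020:} 35R11, 35B33, 35B44, 53C21, 32B20.\\
{\bf Key words:} Fractional Laplacian, $\sigma$-curvature, compactness, resolution of singularities.\par}

\section{Introduction and main results}

Conformally covariant operators of fractional order arise in scattering theory \cite{GZ}. Since the extension theorem of Caffarelli and Silvestre \cite{CS}, the associated curvature equations have been studied intensively. The basic example is the fractional Nirenberg equation
\begin{equation}\label{eq}
P_\sigma u=c(n,\sigma)Ku^{\frac{n+2\sigma}{n-2\sigma}},\qquad u>0\quad\text{on }S^n .
\end{equation}
Here $n\ge2$, $0<\sigma<n/2$, and $K$ is a positive function. The operator $P_\sigma$ corresponds to $(-\Delta)^\sigma$ under stereographic projection, and $c(n,\sigma)=P_\sigma1$. For $\sigma=1$ this is the prescribed scalar curvature equation. The main difficulty is that solutions may concentrate into bubbles.

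Concentration is usually controlled by a hypothesis at the critical points of $K$. For the classical problem on $S^2$ and $S^3$, the condition
\[
(nd)\qquad \Delta K\neq0\ \text{ at every critical point of }K
\]
is enough; see Bahri--Coron \cite{BC} and Chang--Gursky--Yang \cite{CGY}. In higher dimensions, Li \cite{Li} and Chen--Lin \cite{CL} used flatness conditions. These say that near each critical point $K$ is modelled on a nondegenerate homogeneous function of some degree $\beta$. Jin, Li and Xiong \cite{JLX1,JLX2,JLX3} proved compactness and existence for \eqref{eq} when $n-2\sigma<\beta<n$; see \cite{LTWZ} for $\beta=n-2\sigma$.

Our starting point is the paper of Abdelhedi, Chtioui and Hajaiej \cite{ACH}. Using the methods of Bahri \cite{B}, they treat $\sigma<1$ and the model $\sum b_k|x_k|^\beta$ with $1<\beta\le n-2\sigma$, a range in which several bubbles can coexist. For $\sigma=1$, $n\ge5$ and Morse functions satisfying $(nd)$, Malchiodi and Mayer \cite{MM} describe blow-up with bounded energy and zero weak limit, also for subcritical approximations. They mention nonzero weak limits and Morse index bounds as open directions.

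In high dimensions these analyses depend on a normal form for $K$. Without one, bubbles may form clusters and towers near a critical set with arbitrary singularities, and may interact with a degenerate weak limit. We show that for analytic $K$ and generic order no such blow-up occurs. Integrals over $S^n$ refer to the normalized round measure. Set
\[
\cM_\sigma(K,\Lambda)=\Big\{u\in C^\infty(S^n)\text{ solving \eqref{eq}}:\ \int Ku^{\frac{2n}{n-2\sigma}}\le\Lambda\Big\},
\]
and call this integral the energy of $u$. Our main result is the following.

\begin{thm}\label{T1}
Let $n\ge2$ and let $K$ be a positive, nonconstant, real-analytic function on $S^n$. There is a countable set $\Sigma_K\subset(0,n/2)$ such that $\cM_\sigma(K,\Lambda)$ is compact in $C^\infty(S^n)$ for every $\sigma\in(0,n/2)\setminus\Sigma_K$ and every $\Lambda$.
\end{thm}

Under $(nd)$ alone we can say more, and we can include the scalar curvature. The critical points may still be degenerate and non-isolated.

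\begin{thm}\label{T2}
Let $n-2\sigma>2$, and let $K$ be positive, real-analytic and satisfy $(nd)$.
\begin{itemize}
\item[(i)] If $\sigma$ is irrational, then $\cM_\sigma(K,\Lambda)$ is compact for every $\Lambda$.
\item[(ii)] If $n-2\sigma\ne4$, then for all but countably many constants $\theta>-\min K$ the set $\cM_\sigma(K+\theta,\Lambda)$ is compact for every $\Lambda$.
\end{itemize}
\end{thm}

The energy is controlled by the Morse index $\ind(u)$, the number of negative eigenvalues of the linearization of \eqref{eq} at $u$.

\begin{thm}\label{T3}
For every smooth $K>0$, every solution of \eqref{eq} has energy at most $C(n,\sigma)(\min K)^{1-\frac n{2\sigma}}\ind(u)$.
\end{thm}

\begin{cor}\label{C4}
Whenever Theorem \ref{T1} or \ref{T2} applies, the solutions of bounded Morse index form a compact set, and only finitely many energies occur below any bound. In particular, if there is a solution, there is one of least energy.
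\end{cor}

Constant $K$ must be excluded because of the conformal group. A bound on the energy or the index is also needed in general: Wei and Yan \cite{WY} construct solutions of arbitrarily large energy for $\sigma=1$, $n\ge5$ and functions such as $2-\xi_{n+1}^2$; see \cite{LY} for fractional orders. Our set $\Sigma_K$ contains all rational orders, so Theorem \ref{T1} does not cover $\sigma=1$. We do not know whether compactness can really fail at an exceptional order. We also do not give a new criterion for solvability.

The idea of the proof is as follows. Up to a logarithm, the leading part of the self-energy of a bubble is analytic in its parameters. The interaction of two bubbles is a rational function raised to the power $n/2-\sigma$. After resolution of singularities, a balance between such terms becomes a linear relation between integer vectors, which forces $\sigma$ to be algebraic of degree at most two. When only the analytic terms matter, we use their strict monotonicity in $\sigma$ and Sard's theorem. For this we need a balancing law that is accurate for all Lipschitz motions of the centres, even though such motions are very fast at the scale of the bubbles.

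Several ingredients are borrowed. The one-bubble reduction goes back to \cite{CY,AGP}. The analytic reduction at a degenerate solution is due to Simon \cite{S}, and was combined with bubbles by Brendle \cite{Br}. For \L ojasiewicz inequalities near bubbling configurations in other problems, see \cite{MRS,JXZ}.

Section 2 contains the preliminaries. In Section 3 we prove the balancing law, and in Section 4 the main results. The expansions for one bubble are in the appendix.

\section{Preliminary results}

We write
\[
\nu=\frac n2-\sigma,\qquad \mu=\frac n2+\sigma,\qquad q=\frac n\nu,\qquad q'=\frac n\mu,\qquad p=q-1=\frac\mu\nu .
\]
The operator $P=P_\sigma/c(n,\sigma)$ acts on the space $\cH_l$ of spherical harmonics of degree $l$ as multiplication by
\begin{equation}\label{eig}
\lambda_l=\prod_{j=0}^{l-1}\frac{\mu+j}{\nu+j};\qquad\text{in particular }\lambda_0=1,\ \lambda_1=p .
\end{equation}
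Fix $\xi_0\in S^n$. The inverse $G=P^{-1}$ has kernel $c_0^{-1}(|\xi-\xi'|/2)^{-2\nu}$, where $c_0=\int(|\xi-\xi_0|/2)^{-2\nu}$. It maps $L^{q'}$ to $H^\sigma\subset L^q$. It maps $L^r$ compactly to $C^0$, where $r\in(n/2\sigma,\infty)$ is fixed. Equation \eqref{eq} reads $u=G(Ku^p)$, and its functional is
\[
E(u)=\frac12\int uPu-\frac1q\int Ku^q .
\]
Let $\Pi$ be the $L^2$ projection onto $\cH_1^\perp$. Let $A$ be equal to $(P-p)^{-1}$ on $\cH_l$ for $l\ge2$, and to $0$ on $\cH_0\oplus\cH_1$. It is bounded from $L^{q'}$ to $L^q$.

We always work with sequences, suppress their index, and pass to subsequences freely. The symbols $o$, $O$, $\lesssim$ and $\asymp$ refer to the sequence.

\subsection*{Bubbles}
Let $\pi:\R^n\to S^n$ be inverse stereographic projection with $\pi(0)=\xi_0$. For $R\in SO(n+1)$ and $0<t\le1$, put $a=R\xi_0$ and define a conformal map by $g(\pi(y))=R\pi(ty)$. The bubble with centre $a$ and scale $t$ is
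\[
\delta_{a,t}(\xi)=|\det Dg^{-1}|^{1/q}=\Big(\frac{t}{t^2+(1-t^2)|\xi-a|^2/4}\Big)^{\nu}.
\]
Conformal covariance means that $P(\delta\,U\circ g^{-1})=\delta^p\,(PU)\circ g^{-1}$. We call $U$ and $PU$ the expressions of these two functions \emph{in the frame} of $g$. For two bubbles $\delta_i,\delta_j$, set
\[
e_{ij}=\frac{t_it_j}{t_i^2+t_j^2+(1-t_i^2)(1-t_j^2)|a_i-a_j|^2/4},\qquad \eps_{ij}=e_{ij}^\nu .
\]
In the frame of $g_i$, the bubble $\delta_j$ becomes some $\delta_{b,\tau}$ with $\tau+1/\tau=1/e_{ij}$. Since $\delta_{b,\tau}\lesssim\tau^\nu|\xi-b|^{-2\nu}$, we have
\begin{equation}\label{int}
\int\delta_i^{q-\gamma}\delta_j^{\gamma}\lesssim\eps_{ij}^\gamma\qquad(0<\gamma<q/2).
\end{equation}

\begin{prop}\label{dec}
If $\cM_\sigma(K,\Lambda)$ is not compact, it contains a sequence
\[
u=\omega+\sum_{i=1}^N\alpha_i\delta_i+o(1)\quad\text{in }H^\sigma,\qquad N\ge1 .
\]
Here $\omega$ is zero or a solution of \eqref{eq}, $t_i\to0$, $e_{ij}\to0$ for $i\ne j$, each $R_i$ converges, and $a_i\to\bar a_i$. Moreover $\alpha_i=\kappa_i^{-1/(p-1)}$ with $\kappa_i=K(\bar a_i)$.
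\end{prop}

\begin{proof}
This is Struwe's decomposition. It follows from G\'erard's profile decomposition \cite{G}, as in \cite{PP}. Each concentrating profile is a nonnegative solution of $PU=K(\bar a)U^p$, hence a multiple of a bubble by \cite{CLO}. So there are finitely many profiles. The remainder tends to zero in $L^q$, and then in $H^\sigma$ by the equation.

If no bubble occurs, $u$ converges in $L^q$, and the limit is nonzero because $\|u\|_q\lesssim\|u\|_q^p$. Then $Ku^{p-1}$ is the sum of a uniformly bounded function and a function that is small in $L^{n/2\sigma}$. The usual bootstrap in $u=G(Ku^p)$ gives convergence in $C^\infty$.
\end{proof}

We fix such a sequence. If $\omega>0$, we add the index $0$ and put $\delta_0=1$, $e_{0j}=t_j$ and $\eps_{0j}=t_j^\nu$; then \eqref{int} remains valid. If $\omega=0$, all objects attached to the index $0$ are omitted, including $z$ and $\varphi$ below. We put $\eps=\sum_{i<j}\eps_{ij}$.

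\subsection*{Corrected profiles}
For $i\ge1$, let
\[
k_i=K\circ g_i,\qquad \Gamma_i=\int k_i .
\]
Then $k_i\to\kappa_i$ in $L^r$. The operator $I-pG$ is invertible on $\Pi C^0$. By the implicit function theorem, the equation $U_i=G\Pi(k_iU_i^p)$ has a unique solution near $\alpha_i$ in $C^0$, and it depends smoothly on $k_i\in L^r$. It is a smooth function, because the construction commutes with rotations. Thus
\[
PU_i=k_iU_i^p-\ell_i,\qquad \ell_i\in\cH_1,\qquad U_i\to\alpha_i\ \text{ and }\ \ell_i\to0\ \text{ uniformly.}
\]
We put $W_i=\delta_i\,U_i\circ g_i^{-1}$.

Let $\cV=\ker(P-pK\omega^{p-1})$. The analytic implicit function theorem in $C^2$ gives, for small $z\in\cV$, a locally unique function $W_0$ with $W_0-\omega-z\perp\cV$ and $KW_0^p-PW_0\in\cV$. It depends analytically on $z$, and so does $\varphi(z)=E(W_0)$.

For all $i$, put $F_i=PW_i$ and $M_i=KW_i^p-F_i$. Then
\[
M_i=\delta_i^p\,\ell_i\circ g_i^{-1}\quad(i\ge1),\qquad M_0=-\nabla\varphi(z).
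\]
Finally, set
\[
W=\sum W_i,\qquad F=PW,\qquad \cR=F-KW^p,\qquad v=u-W .
\]
We change each bubble by $o(1)$ in its own frame, and choose $z\to0$, so that $v\perp\cV$ and $v\perp\cH_1$ in the frame of each $g_i$. This is the usual modulation \cite{B}. The defining equations converge locally uniformly to a decoupled system with a nondegenerate zero, so the Brouwer degree gives a solution. Then $v\to0$ in $H^\sigma$. We order the bubbles so that $t_1\ge\dots\ge t_N$.

\subsection*{A Pohozaev identity for arbitrary vector fields}
For a smooth vector field $Y$ on $S^n$, let
\[
\cL=Y\cdot\nabla+\tfrac1q\dv Y,\qquad \cL'=Y\cdot\nabla+\tfrac1{q'}\dv Y=-\cL^*,\qquad G_Y=\cL G-G\cL' .
\]
Conjugating $G$ by the flow of $Y$ and differentiating, we see that $G_Y$ has the symmetric kernel
\[
G(\xi,\xi')\Big[-2\nu\frac{(Y(\xi)-Y(\xi'))\cdot(\xi-\xi')}{|\xi-\xi'|^2}+\frac{\dv Y(\xi)+\dv Y(\xi')}q\Big].
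\]
This kernel is bounded by $C\|Y\|_{C^1}G(\xi,\xi')$. For smooth $f$ with $Gf>0$, integration by parts gives
\begin{equation}\label{poh}
B(f):=\frac12\int fG_Yf+\frac1q\int(Y\cdot\nabla K)(Gf)^q=\int\big(f-K(Gf)^p\big)\,\cL Gf .
\end{equation}
In particular $B(Pu)=0$ for every solution $u$.

\begin{lem}\label{crit}
We have $\nabla K(\bar a_i)=0$ for every $i\ge1$.
\end{lem}

\begin{proof}
Take $Y=\nabla K$. We have $\int\delta_i^pG_Y\delta_i^p=2\int\delta_i^p\cL\delta_i=0$, and the cross terms are $O(\eps)$. Hence $0=B(Pu)-B(P\omega)\to\frac1q\sum\alpha_i^q|\nabla K(\bar a_i)|^2$.
\end{proof}

\section{Characterization of the blow-up configurations}

In this section we derive the equations satisfied by the parameters $(R_i,t_i,z)$. Let $\Xi\to0$ be a positive sequence such that
\begin{equation}\label{Xi}
\eps+\sum_{i\ge1}\|k_i-\Gamma_i\|_{q'}^2\lesssim\Xi .
\end{equation}
A \emph{velocity} is a sequence of tangent vectors $(\dot R_i,\dot t_i,\dot z)$ at these parameters. A dot denotes the corresponding directional derivative. A velocity is \emph{admissible} if
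\begin{itemize}
\item[(A1)] $|\dot R_i|+|\dot t_i|/t_i+|\dot z|\lesssim1$;
\item[(A2)] $|\dot a_i-\dot a_j|\lesssim|a_i-a_j|+t_i+t_j$;
\item[(A3)] $\|\dot k_i-\dot\Gamma_i\|_{q'}+|\nabla^2\varphi(z)\dot z|\lesssim\sqrt\Xi$.
\end{itemize}
Conditions (A1) and (A2) imply $|\dot\eps_{ij}|\lesssim\eps_{ij}$.

\begin{thm}\label{bal}
For every admissible velocity,
\begin{multline}\label{law}
\sum_{i\ge1}\Gamma_i^{-\frac n{2\sigma}}\Big(\dot\Gamma_i+\frac q{\kappa_i}\int\dot k_iAk_i\Big)-q\dot\varphi+\sum_{i<j}c_{ij}\dot\eps_{ij}\\
=o(\Xi)+O\Big(\sum_{j\ge1}(|\dot R_j|+|\dot z|)\eps_{0j}\Big).
\end{multline}
Here $c_{ij}=qc_0\alpha_i\alpha_j$ for $i\ge1$, and $c_{0j}=qc_0\omega(\bar a_j)\alpha_j$.
\end{thm}

The proof uses three propositions. Given a velocity and a vector field $Y$, define the material derivatives $DW=\dot W+\cL W$ and $DF=\dot F+\cL'F$. The first formula is also used for $W_i$ and $\delta_i$. The second is also used for $F_i$, $M_i$, $\cR$ and $\delta_i^p$.

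\begin{prop}\label{P1}
We have $\|v\|_{H^\sigma}+\sum_i\|M_i\|_{q'}+\|\cR\|_{q'}=o(1)\sqrt\eps$.
\end{prop}

\begin{prop}\label{P2}
For every admissible velocity there are smooth vector fields $Y$ with $\|Y\|_{C^1}\lesssim1$ such that
\[
|DW_i|\lesssim\delta_i,\qquad |DM_i|\lesssim\sqrt\Xi\,\delta_i^p\quad\text{for all }i,\qquad \|D\cR\|_{q'}\lesssim\sqrt\Xi .
\]
For $i\ge1$ we also have $DW_i=\alpha_iD\delta_i+o(\delta_i)$ uniformly. In the frame of $g_i$, the functions $F_i-\alpha_i\delta_i^p$ and $D(F_i-\alpha_i\delta_i^p)$ are bounded and tend to zero in measure.
\end{prop}

\begin{prop}\label{P3}
For every admissible velocity, the derivative of $-qE(W)$ equals the left side of \eqref{law}, up to errors of the form shown on the right side.
\end{prop}

\begin{proof}[Proof of Theorem \ref{bal}]
By Proposition \ref{P3}, we must show that the derivative $\int\cR\dot W$ of $E(W)$ is $o(\Xi)$. Take $Y$ from Proposition \ref{P2}. Put
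\[
\psi=Pv=K(u^p-W^p)-\cR,\qquad \mathcal N=K(u^p-W^p-pW^{p-1}v).
\]
Proposition \ref{P1} gives $\|\psi\|_{q'}^2=o(\Xi)$. Expanding $B(F+\psi)=0$ and applying \eqref{poh} to $F$, we get
\begin{equation}\label{e1}
\int\cR\,\cL W+\int\psi\,G_YF+\int(Y\cdot\nabla K)W^pv=o(\Xi).
\end{equation}
Since $\dot W=G\dot F$, we have $G_YF=DW-G(DF)$. Moreover,
\[
DF=D\cR+(Y\cdot\nabla K)W^p+pKW^{p-1}DW .
\]
Hence the last two integrals in \eqref{e1} add up to
\[
\int(\psi-pKW^{p-1}v)\,DW-\int v\,D\cR=\int(\mathcal N-\cR)\,DW-\int v\,D\cR .
\]
As $DW-\cL W=\dot W$, it follows that
\[
\int\cR\dot W=\int\mathcal N\,DW-\int v\,D\cR+o(\Xi).
\]
Now $|\mathcal N\,DW|\lesssim|\mathcal N|W\lesssim W^{p-1}v^2+|v|^q$, and the right side has integral $o(\Xi)$. Finally $\|v\|_q\|D\cR\|_{q'}=o(\Xi)$.
\end{proof}

To prove the propositions, consider the homogeneous functions of $(W_i)$
\[
h_1=W^p-\sum W_i^p,\qquad h_2=W^q-\sum W_i^q-q\sum_{i\ne j}W_i^pW_j .
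\]
Note that $\cR=-\sum M_i-Kh_1$. At a point where $W_i$ is the largest profile and $W_j$ the second largest,
\begin{equation}\label{hh}
\begin{aligned}
|h_1|+\sum_l|W_l\partial_lh_1|&\lesssim W_i^{p-1}W_j\lesssim\delta_i^{p-\gamma_1}\delta_j^{\gamma_1},\\
|h_2|+\sum_l|W_l\partial_lh_2|&\lesssim W_i^{p-1}W_j^2+W_iW_j^p\lesssim\delta_i^{q-\gamma_2}\delta_j^{\gamma_2}.
\end{aligned}
\end{equation}
Here we fix $\frac12<\gamma_1<\min(1,\frac p2)$ and $1<\gamma_2<\min(2,\frac q2)$. By \eqref{int}, the first majorant has $L^{q'}$ norm $O(\eps^{\gamma_1})=o(1)\sqrt\eps$. The second has integral $O(\eps^{\gamma_2})=o(1)\eps$.

\begin{proof}[Proof of Proposition \ref{P1}]
Put $\rho=\|v\|_{H^\sigma}+\sum\|M_i\|_{q'}$. It suffices to show that $\rho\lesssim\|h_1\|_{q'}$. Suppose instead that $\rho>0$ and $\|h_1\|_{q'}=o(\rho)$. We have
\[
Pv=Tv+\sum M_i+Kh_1,\qquad T=pK\int_0^1(W+sv)^{p-1}ds .
\]
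Divide by $\rho$ and pass to the frame of $g_i$. There the potential is bounded in $L^{n/2\sigma}$ and tends to $p$ in measure, while $M_j/\rho$ tends weakly to zero for $j\ne i$. So the weak limit $v_i$ of $v/\rho$ satisfies
\[
(P-p)v_i=\lim\ell_i/\rho\in\cH_1,\qquad v_i\perp\cH_1 .
\]
Hence $v_i=0$ and $\ell_i=o(\rho)$. The same argument applies to the index $0$, with $P-pK\omega^{p-1}$ and $\cV$.

Thus $\sum\|M_i\|_{q'}=o(\rho)$, and Rellich's theorem in each frame gives $\int\delta_i^{p-1}v^2=o(\rho^2)$. Since $T\lesssim\sum\delta_i^{p-1}+|v|^{p-1}$, testing the equation with $v$ gives $\|v\|_{H^\sigma}=o(\rho)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
\emph{Step 1: the field $Y$.} Take $C$ larger than the constant in (A2), and consider, component by component,
\[
\xi\mapsto\min_i\big(\dot a_i+C(|\xi-a_i|+t_i)\big).
\]
This map is uniformly Lipschitz, and its value at $a_i$ is $\dot a_i+O(t_i)$. Project it on the tangent bundle and mollify. This gives $Y$ with $\|Y\|_{C^1}\lesssim1$ and $Y(a_i)=\dot a_i+O(t_i)$. The claims for the index $0$ follow from (A1), (A3) and Proposition \ref{P1}.

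Fix $i\ge1$ and drop the index. In the frame of $g$, the operator $D$ has the same form, with $Y$ replaced by $\tilde Y=(g^{-1})_*(Y-\dot g\circ g^{-1})$. We claim that $\|\tilde Y\|_{C^1}\lesssim1$.

The dilation part of $\dot g$ contributes $\dot t/t$ times a fixed field. What remains is the pull-back under $y\mapsto ty$ of a field $Y'$ that is bounded in $C^1(S^n)$ and satisfies $Y'(\xi_0)=O(t)$. For $|y|\le1/t$, the pull-back $Y'(ty)/t$ has bounded derivative and size $O(1+|y|)$. This gives a $C^1$ bound in the chart $y$ for $|y|\le1$, and in the chart $y'=y/|y|^2$ for $1\le|y|\le1/t$. For $|y'|\le t$, the pull-back is $tY''(y'/t)$, where $Y''$ is $Y'$ written in the inverted chart. This proves the claim, and with it $|D\delta|\lesssim\delta$.

\emph{Step 2: the derivatives of $U$.} The functions $\dot k=(\nabla K\circ g)\cdot\dot g$ and $\tilde Y\cdot\nabla k=(Y\cdot\nabla K)\circ g-\dot k$ are bounded. They tend to zero in measure by Lemma \ref{crit}, hence in $L^r$. Therefore $\dot U\to0$ and $\dot\ell\to0$ uniformly.

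Let $\zeta=\tilde Y\cdot\nabla U$. We have $U-\alpha=G(PU-\alpha)$, and $PU-\alpha\to0$ in $L^r$. The identity $\cL G=G\cL'+G_{\tilde Y}$ for the field $\tilde Y$ gives, in $C^0$,
\[
\zeta=G\big(\tilde Y\cdot\nabla(kU^p-\ell)\big)+o(1)=pG(kU^{p-1}\zeta)+o(1).
\]
Since $kU^{p-1}\to1$ in $L^r$, we get $\|(I-pG)\zeta\|_\infty=o(1+\|\zeta\|_\infty)$. Integration by parts shows that the $\cH_1$ component of $\zeta$ tends to zero. Hence $\zeta\to0$ uniformly. This proves the assertions on $DW_i$. Those on $F_i$ follow from $PU=kU^p-\ell$.

\emph{Step 3: the multipliers.} Write $\dot k=(\dot\Gamma/\Gamma)k+k'$. By \eqref{Xi} and (A3), $\|k'\|_{q'}\lesssim\sqrt\Xi$. The maps $k\mapsto U$ and $k\mapsto\ell$ are homogeneous, so the first term contributes $O(|\ell|)$ to $\dot\ell$. The variation $U'$ of $U$ in the direction $k'$ solves
\[
U'-pG\Pi(kU^{p-1}U')=G\Pi(k'U^p).
\]
The operator on the left is uniformly invertible on $\Pi L^q$, so $\|U'\|_q\lesssim\sqrt\Xi$. As $\ell=(I-\Pi)(kU^p)$, and $|\ell|\lesssim\sqrt\Xi$ by Proposition \ref{P1}, we obtain $|\dot\ell|\lesssim\sqrt\Xi$. This gives the bound for $DM_i$.

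By Euler's relation, $D(Kh_1)=(Y\cdot\nabla K)h_1+K\sum_l\partial_lh_1\,DW_l$. So \eqref{hh} gives the bound for $D\cR$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We have the identity
\[
E(W)=\varphi(z)+\sum_{i\ge1}E(W_i)-\sum_{i<j}\int F_jW_i-\sum_{i\ne j}\int M_iW_j-\frac1q\int Kh_2 .
\]
Divergences integrate to zero, so we may differentiate the last three terms using $D$ in place of the dot. By Propositions \ref{P1} and \ref{P2} and by \eqref{hh}, the last two have derivative $o(\Xi)$.

\emph{Interactions.} In the frame of $g_j$, the function $\delta_i/\eps_{ij}$ is uniformly integrable. So Proposition \ref{P2} shows that $\int F_jW_i$ has the same derivative, up to $o(\eps_{ij})$, as
\[
\alpha_i\alpha_j\int\delta_j^p\delta_i=\alpha_i\alpha_j\int\delta_{\xi_0,\tau}\quad(i\ge1),\qquad\quad
\alpha_j\int\delta_j^pW_0=\alpha_j\int\delta_{\xi_0,t_j}\,F_0\circ R_j\quad(i=0),
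\]
where $\tau+1/\tau=1/e_{ij}$. As $t\to0$, dominated convergence gives, in $L^1$,
\[
t^{-\nu}\delta_{\xi_0,t}\to c_0G(\xi_0,\cdot),\qquad t\partial_t\big(t^{-\nu}\delta_{\xi_0,t}\big)\to0 .
\]
Since $G1=1$ and $GF_0=W_0$, the derivative is $q^{-1}c_{ij}\dot\eps_{ij}+o(\eps_{ij})$. For $i=0$ there is an additional error $O((|\dot R_j|+|\dot z|)\eps_{0j})$.

\emph{Self-energies.} Drop the index $i\ge1$. Since $\dot U\perp\cH_1$, the derivative of $-qE(W_i)$ is $\int\dot kU^q$. Write $U=\Gamma^{-1/(p-1)}(1+w)$ and $b=k/\Gamma-1$. Then $w\to0$ uniformly, $\int b=0$, and
\[
(P-p)w=\Pi(b+h),\qquad |h|\lesssim|w|(|b|+|w|).
\]
It follows that $w=Ab+o(\sqrt\Xi)$ in $L^q$ and that $\int w=O(\Xi)$. Recall that $\dot k\to0$ in $L^r$. Therefore
\begin{align*}
\Gamma^{\frac n{2\sigma}}\int\dot kU^q&=\dot\Gamma+q\int(\dot k-\dot\Gamma)w+q\dot\Gamma\int w+O\big(\|\dot k\|_{n/2\sigma}\|w\|_q^2\big)\\
&=\dot\Gamma+\frac q\kappa\int\dot kAk+o(\Xi).\qedhere
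\end{align*}
\end{proof}

\begin{cor}\label{small}
We have $\eps\lesssim t_1$ and $|\Gamma_i-\kappa_i|+|\varphi(z)-\varphi(0)|\lesssim t_1^{1/2}$.
\end{cor}

\begin{proof}
Take $\Xi=\eps+t_1^2$. By Proposition \ref{A1}, condition \eqref{Xi} holds, and (A3) follows from (A1) when $\dot z=0$.

As in \cite{B,ACH}, take $\dot t_i=2^it_i$ with all other components zero. For $1\le i<j$ we have $\dot e_{ij}/e_{ij}\ge2^j-2^i-o(1)$, and $\dot e_{0j}/e_{0j}=2^j$. So \eqref{law} gives
\begin{equation}\label{dil}
\eps\lesssim\sum_i|t_i\partial_{t_i}\Gamma_i|+t_1^2\lesssim t_1 .
\end{equation}
Next take $\dot t_i=0$, $\dot z=0$, and bounded $\dot R_i$ with $\dot a_i=\nabla K(a_i)$. Then $\dot\Gamma_i=|\nabla K(a_i)|^2+O(t_1)$, and \eqref{law} gives $|\nabla K(a_i)|^2\lesssim t_1$. Proposition \ref{P1} gives $|\nabla\varphi(z)|^2\lesssim t_1$.

By the \L ojasiewicz inequality \cite[Section 6]{BM}, an analytic function $f$ satisfies $|f-f(x_0)|\lesssim|\nabla f|$ near a critical point $x_0$. Apply this to $K$ and $\varphi$, and use $\Gamma_i=K(a_i)+O(t_i)$.
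\end{proof}

\section{Proof of the main results}

\subsection{Velocities given by resolution of singularities}\label{res}

Let $X$ be a connected real-analytic manifold, and let $\cF$ be a finite family of quotients of analytic functions on $X$. We discard those that vanish identically. We use Hironaka's theorem in the form \cite[Corollary 4.9]{BM}. It gives an analytic manifold $\tilde X$, a proper surjective analytic map $\tilde X\to X$, and countably many charts $(s_b)$ covering $\tilde X$, with the following property. In each chart, the numerators and denominators of the functions $f\in\cF$, and of their nonzero differences $f-f'$, are monomials times nowhere vanishing analytic functions.

Consider a convergent sequence in $X$ along which no denominator vanishes. Lift it to $\tilde X$. A subsequence of the lift converges to a point $\bar s$ of one chart. Let $J_0=\{b:\bar s_b=0\}$. We may assume that each coordinate is either always zero or never zero along the sequence. Let $J\subset J_0$ index those that are never zero. If $f\in\cF$ does not vanish along the sequence, then
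\[
f=\tilde f\,s^{[f]},\qquad [f]\in\mathbb Z^J,
\]
with $\tilde f$ analytic and nonzero near $\bar s$.

Call a sequence of tangent vectors $V$ \emph{logarithmic} if it is a combination, with bounded coefficients, of the vectors $s_b\partial_b$ $(b\in J)$ and $\partial_b$ $(b\notin J_0)$. For $w\in\R^J$ let $V_w=\sum w_bs_b\partial_b$. The following properties hold.
\begin{itemize}
\item[(R1)] $|Vf|\lesssim|f|$ for every $f\in\cF$ and every logarithmic $V$.
\item[(R2)] $V_wf=(w\cdot[f]+o(1))f$, and $V_wh=o(1)$ for every analytic function $h$ on $X$. This remains true if we add to $V_w$ a logarithmic vector with coefficients $o(1)$.
\item[(R3)] $\log|f|=[f]\cdot(\log|s_b|)_{b\in J}+O(1)$.
\item[(R4)] If $|f|\asymp|f'|$, then $[f]=[f']$.
\end{itemize}
Only (R4) needs comment. If $f-f'$ is a monomial times a unit, then one of $[f]$, $[f']$ dominates the other in every component \cite[Lemma 4.7]{BM}. If they differ, $|f/f'|$ tends to $0$ or to $\infty$.

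The \emph{strata} of a chart are the sets on which a given collection of coordinates vanishes and the others do not. An analytic function on a stratum has countably many critical values, because by the \L ojasiewicz inequality it is locally constant on its critical set. A stratum of dimension zero counts as a critical point.

\subsection{Proof of Theorem \ref{T1}}

We first put in $\Sigma_K$ all algebraic numbers of degree at most two in $(0,n/2)$. A second countable set will be added in Case 2. Suppose that compactness fails for some $\sigma\notin\Sigma_K$, and take the sequence of Section 2.

Since $\mu\notin\mathbb Z$, we can use the polynomials $m_i$ and the quadratic form $Q_\sigma$ of Propositions \ref{A2} and \ref{A3}. Set
\[
\Xi=\eps+\sum|m_i|^2+t_1^{2\mu}.
\]
Then \eqref{Xi} holds, and $\Xi\lesssim t_1$ by Corollary \ref{small}.

By Proposition \ref{A1}, $\Gamma_i=\Gamma^0(R_i,t_i)+t_i^n\log t_i\,\Gamma^1(R_i,t_i)$. For $i\ge2$, the logarithmic term and its derivative along an admissible velocity are $o(t_i^{2\nu})$, hence $o(\eps_{1i})$. For $i=1$ we introduce a new variable $\eta$, which equals $t_1\log(1/t_1)$ along the sequence. Put
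\[
\hat\Gamma_1=\Gamma^0(R_1,t_1)-t_1^{n-1}\eta\,\Gamma^1(R_1,t_1),\qquad \hat\Gamma_i=\Gamma^0(R_i,t_i)\quad(i\ge2),\qquad L=\eta/t_1 .
\]
The functions $\hat\Gamma_i$ are analytic. Call a vector $V$ \emph{compatible} if $VL=-Vt_1/t_1$. This means that $V\eta$ is the true derivative of $t_1\log(1/t_1)$. For compatible vectors we may replace $\Gamma_i$ by $\hat\Gamma_i$ in \eqref{law}.

In both cases below, $\cF$ contains $L$, the $t_i$, the components of the $a_i-a_j$, the coefficients of the $m_i$, and an analytic function $Z$. By Corollary \ref{small}, this function will satisfy $|Z|\lesssim t_1^{1/2}$. Since $L=\log(1/t_1)\to\infty$, property (R3) shows that $[L]\ne0$ and that, for $f\in\cF$,
\begin{equation}\label{notL}
0<|f|\lesssim t_1^c\ \text{ for some }c>0\quad\Longrightarrow\quad[f]\notin\R[L].
\end{equation}

\medskip\noindent\underline{Case 1: $\eps+t_1^{2\mu}\asymp\Xi$.}
Let $X$ be a small neighbourhood of the limit point in the variables $(R_i,t_i,\eta,z)$. Let $H$ be a primitive of $x^{-n/2\sigma}$, and set
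\[
Z=\sum_i\Big(H(\hat\Gamma_i)-H(\kappa_i)+\kappa_i^{-1-\frac n{2\sigma}}Q_\sigma(m_i)\Big)-q\big(\varphi(z)-\varphi(0)\big).
\]
Add to $\cF$ all the $e_{ij}$ and the components of $\nabla\varphi$. By (R1) and Propositions \ref{P1} and \ref{A2}, every logarithmic vector gives an admissible velocity.

Let $w\perp[L]$. By (R2), $V_wL/L=o(1)$ and $V_{[L]}L/L\to|[L]|^2$. So there is a compatible vector $V=V_w+o(1)V_{[L]}$. For this vector, $\dot R_i\to0$ and $\dot z\to0$. Theorem \ref{bal} and Proposition \ref{A2} give constants $c_i>0$ such that
\begin{equation}\label{law1}
VZ+\sum_{i<j}c_{ij}V\eps_{ij}+\sum_{i\ge1}c_iV(t_i^{2\mu})=o(\Xi).
\end{equation}
Put $\Xi'=\sum c_{ij}\eps_{ij}+\sum c_it_i^{2\mu}\asymp\Xi$, and let $\vartheta=\lim\sum c_{ij}\eps_{ij}/\Xi'\in[0,1]$. Let $e$ be the largest of the $e_{ij}$. From now on, terms with coefficient zero are omitted. By (R1), (R2) and (R4), equation \eqref{law1} becomes
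\[
VZ+\Xi'\,w\cdot\big(\vartheta\nu[e]+2\mu(1-\vartheta)[t_1]\big)=o(\Xi').
\]
If $Z\ne0$ along the sequence, \eqref{notL} lets us choose $w$ with $w\cdot[Z]\ne0$. So $Z=O(\Xi')$ in any case. Let $\zeta=-\lim Z/\Xi'$. As $w\perp[L]$ is arbitrary,
\[
\vartheta\nu[e]+2\mu(1-\vartheta)[t_1]-\zeta[Z]\in\R[L].
\]
Take the scalar product with $(\log|s_b|)_{b\in J}$. Each of $e^\nu$, $t_1^{2\mu}$ and $|Z|$ that occurs with a nonzero coefficient is comparable to $\Xi'$. So (R3) gives $(1-\zeta)\log\Xi'=O(\log L)$. Since $\Xi'\lesssim t_1$, this forces $\zeta=1$. Thus
\begin{equation}\label{arith}
[Z]=\vartheta\nu\,[e]+2\mu(1-\vartheta)\,[t_1]\qquad\text{in }\R^J/\R[L].
\end{equation}
This quotient is defined over $\mathbb Q$. The vectors in \eqref{arith} are rational, and they are nonzero by \eqref{notL}. There are three possibilities.
\begin{itemize}
\item If $\vartheta=1$, then $\nu$ is rational. If $\vartheta=0$, then $\mu$ is rational.
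\item Suppose that $0<\vartheta<1$ and that $[e]=r_0[t_1]$ in the quotient. Then $r_0$ is rational. Since $e^\nu\asymp t_1^{2\mu}$, (R3) gives $r_0\nu=2\mu$, so $\sigma$ is rational.
\item Suppose that $0<\vartheta<1$ and that $[e]$, $[t_1]$ are independent in the quotient. Then $r_1=\vartheta\nu$ and $r_2=2\mu(1-\vartheta)$ are rational, and $2\mu r_1+\nu r_2=2\mu\nu=n^2/2-2\sigma^2$.
\end{itemize}
In each case $\sigma$ is algebraic of degree at most two, a contradiction.

\medskip\noindent\underline{Case 2: $\eps+t_1^{2\mu}=o(\Xi)$.}
Now $\sum|m_i|^2\asymp\Xi$. Take an admissible velocity with $\dot z=0$, and multiply its $i$-th component by $\Gamma_i^{n/2\sigma}$. The result is admissible, because $|\Gamma_i-\Gamma_j|\lesssim|a_i-a_j|+t_i+t_j$. Applying \eqref{law} and Proposition \ref{A2} to it, we find that the original velocity satisfies
\begin{equation}\label{law2}
\sum_i\big(\dot\Gamma_i+\kappa_i^{-1}dQ_\sigma(m_i)\dot m_i\big)=o(\Xi).
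\end{equation}
We now treat the order as a variable. Let $I_d$ be the open interval of orders in $(0,n/2)$ for which $d<\mu<d+1$, and choose the integer $d$ with $\sigma\in I_d$. Put
\[
X=\big(SO(n+1)\times(-t_0,t_0)\big)^N\times\R_\eta\times I_d,\qquad
Z=\sum_i\big(\hat\Gamma_i-\kappa_i+\kappa_i^{-1}Q_\sigma(m_i)\big).
\]
The functions $\hat\Gamma_i$ and $m_i$ do not depend on the order, and $Z$ is analytic on $X$ by Proposition \ref{A3}.

The pair $(X,\cF)$ depends only on $N$, $d$ and the critical values $\kappa_i$ of $K$. So there are countably many such pairs, and we fix a resolution and charts for each of them. We complete the definition of $\Sigma_K$ by adding all critical values of the function $\sigma:\tilde X\to I_d$ on all strata of all these charts.

Since our order is not in $\Sigma_K$, there is $b_0\notin J_0$ with $\partial_{b_0}\sigma(\bar s)\ne0$. Consider the linear map
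\[
V\mapsto\Big(V\sigma,\ \frac{VL}L+\frac{Vt_1}{t_1L}\Big).
\]
It sends $V_{[L]}$ to $(0,|[L]|^2)+o(1)$, and $\partial_{b_0}$ to $(\partial_{b_0}\sigma,O(1))$. So it is uniformly invertible on the span of these two vectors. It sends $V_w$ to $o(1)$ when $w\perp[L]$. We draw two conclusions.

First, for $w\perp[L]$ we can correct $V_w$, with coefficients $o(1)$, to a compatible vector $V$ with $V\sigma=0$. By (R1) its velocity is admissible, so \eqref{law2} gives $VZ=o(\Xi)$. By \eqref{notL} and (R2), this implies $Z=o(\Xi)$.

Second, there is a compatible logarithmic vector $V^*$ with $V^*\sigma=1$. By (R1), $V^*Z=O(|Z|)=o(\Xi)$. On the other hand, \eqref{law2} and Proposition \ref{A3} give
\[
V^*Z=o(\Xi)+\sum_i\kappa_i^{-1}(\partial_\sigma Q_\sigma)(m_i)\le o(\Xi)-c\sum_i|m_i|^2,\qquad c>0 .
\]
This contradicts $\sum|m_i|^2\asymp\Xi$, and proves Theorem \ref{T1}.\qed

\subsection{Proof of Theorem \ref{T2}}

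In both parts $\nu>1$, $\nu\ne2$ and $n\ge3$. Suppose that compactness fails for $K+\theta$. We show that $\nu$ is rational, which proves (i). We then show that $\theta$ belongs to a countable set, which proves (ii).

Apply Sections 2 and 3 to $K+\theta$, with $\Xi=\eps+t_1^2$ and with velocities such that $\dot z=0$. By \eqref{dil} and Proposition \ref{A1}(ii), $\eps\lesssim t_1^2$. If $\omega>0$, this forces $\nu>2$, so $\eps_{0j}=o(t_1^2)$. If $\bar a_i\ne\bar a_j$, then $\eps_{ij}\lesssim t_1^{2\nu}=o(t_1^2)$. By Lemma \ref{crit} and Proposition \ref{A1}(i), $\int\dot k_iAk_i=o(t_1^2)$.

Let $I=\{i\ge1:\bar a_i=\bar a_1\}$ and $\kappa=K(\bar a_1)+\theta$. Set
\[
Z=\sum_{i\in I}\big(\Gamma^0(R_i,t_i)-\kappa\big),\qquad \eps_I=\sum_{i,j\in I,\ i<j}\eps_{ij}.
\]
Adding $\theta$ to $K$ adds $\theta$ to $\Gamma^0$, so the function $Z$ does not depend on $\theta$.

Take an admissible velocity supported on $I$, and multiply its $i$-th component by $(\Gamma_i/\kappa)^{n/2\sigma}$. For $i,j\in I$ we have $|\Gamma_i-\Gamma_j|=o(|a_i-a_j|+t_i+t_j)$. Hence this operation changes $\dot\eps_{ij}$ only by $o(\eps_{ij})$. Since $\alpha_i^2=\kappa^{1-n/2\sigma}$, \eqref{law} gives
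\begin{equation}\label{law3}
\dot Z+qc_0\kappa\,\dot\eps_I=o(t_1^2).
\end{equation}
For the velocity $\dot t_1=t_1$, condition $(nd)$ gives $|\dot Z|\asymp t_1^2$. Hence $\eps_I\asymp t_1^2$.

Apply Section \ref{res} to $X=(SO(n+1)\times(-t_0,t_0))^{I}$. Let $\cF$ consist of $Z$, the $t_i$, the $e_{ij}$ and the components of the $a_i-a_j$, for $i,j\in I$. Let $e$ be the largest of these $e_{ij}$. Since $e\to0$, we have $[e]\ne0$. So \eqref{law3}, applied to the vectors $V_w$, shows that $Z\ne0$ and that
\[
(w\cdot[Z]+o(1))Z+qc_0\kappa\nu\,(w\cdot[e])\,\eps_I=o(\eps_I)\qquad(w\in\R^J).
\]
Also $[Z]\ne0$, since $Z\to0$. Hence $|Z|\asymp\eps_I\asymp e^\nu$, and $[Z]$ is proportional to $[e]$. By (R3),
\[
[Z]=\nu[e],\qquad Z/\eps_I\to-qc_0\kappa .
\]
In particular $\nu$ is rational.

On the stratum through $\bar s$, consider the analytic function
\[
\Psi=|\tilde Z|\Big/\sum_{[e_{ij}]=[e]}|\tilde e_{ij}|^\nu .
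\]
By (R4), $\Psi(\bar s)=\lim|Z|/\eps_I=qc_0\kappa$. Applying \eqref{law3} to $\partial_b$ with $b\notin J_0$ gives $\partial_b\log\Psi(\bar s)=0$. So $qc_0(K(\bar a_1)+\theta)$ is a critical value of $\Psi$. The function $\Psi$ is determined by $|I|$, the critical value $K(\bar a_1)$, a chart, a stratum and a set of pairs. These data range over a countable set that does not depend on $\theta$ or $\Lambda$.\qed

\subsection{Proof of Theorem \ref{T3} and Corollary \ref{C4}}

By scaling we may assume that $\min K=1$. Let $f=Ku^p$, and let $\mathfrak m$ be the measure with density $uf$. Its total mass $\mathcal E$ is the energy. The index of $u$ is the number of eigenvalues larger than $1/p$ of the compact self-adjoint operator $\mathcal T\chi=u^{-1}G(f\chi)$ on $L^2(\mathfrak m)$. Since $\mathcal T1=1$, the index is at least one, and
\[
\mathcal D(\chi):=\langle\chi-\mathcal T\chi,\chi\rangle=\frac12\iint(\chi(\xi)-\chi(\xi'))^2\,G(\xi,\xi')f(\xi)f(\xi').
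\]
For a ball $B$ of chordal radius $\rho\le4$, we have $\inf_Bu\gtrsim\rho^{-2\nu}\int_Bf\gtrsim\rho^{2\sigma}(\inf_Bu)^p$. It follows that
\begin{equation}\label{univ}
\inf_Bu\cdot\int_Bf\le C(n,\sigma).
\end{equation}

We use the theorem of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY}. For a non-atomic measure of mass $\mathcal E$ on $S^n$ and every $l\ge1$, it gives $2l$ annuli $\mathcal A=\{\rho_1\le|\xi-a|<\rho_2\}$, each of measure at least $c(n)\mathcal E/l$, whose doubles $2\mathcal A=\{\rho_1/2\le|\xi-a|<2\rho_2\}$ are disjoint. We keep $l$ of them with $\mathfrak m(2\mathcal A)\le\mathcal E/l$.

Let $\chi_\rho$ be the radial piecewise linear cut-off that equals $1$ on $B(a,1.2\rho)$ and $0$ outside $B(a,1.8\rho)$, with $\chi_0=0$. The function $\chi=\chi_{\rho_2}-\chi_{\rho_1/2}$ equals $1$ on $\mathcal A$ and vanishes outside $2\mathcal A$. Fix $0<\gamma<1/10$ and $\rho\in\{\rho_2,\rho_1/2\}$. If $\chi_\rho$ is not constant, we split $\mathcal D(\chi_\rho)$ into two parts.
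\begin{itemize}
\item Contributing pairs with $|\xi-\xi'|\le\gamma\rho$ lie in $2\mathcal A$. They give at most $C\gamma^2\mathfrak m(2\mathcal A)$.
\item In any other contributing pair, one point, say $\xi$, lies in $B=B(a,2\rho)$. Then $G(\xi,\xi')\le C_\gamma G(\xi'',\xi')$ for all $\xi''\in B$. By \eqref{univ}, these pairs give at most $C_\gamma$.
\end{itemize}
Therefore
\[
\mathcal D(\chi)\le\big(C\gamma^2+C_\gamma\,l/\mathcal E\big)\int\chi^2\,d\mathfrak m .
\]
The $l$ functions $\chi$ have disjoint supports, so the same bound holds on their span, with an extra factor $2$. Fix $\gamma$ small. If $\mathcal E\ge C(n,\sigma)\,l$, the resulting constant is less than $1-1/p$, so $\ind(u)\ge l$. This proves Theorem \ref{T3}.

The index is lower semicontinuous, so the first assertion of Corollary \ref{C4} follows. Near a solution $\omega$, every solution has the form $W_0$ with $\nabla\varphi(z)=0$, and its energy is $\frac n\sigma\varphi(z)$. By the \L ojasiewicz inequality, $\varphi(z)=\varphi(0)$. So the energy is locally constant on the compact set $\cM_\sigma(K,\Lambda)$, and takes finitely many values there.\qed

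\appendix
\section{Appendix: expansions for one bubble}

Let $K_R=K\circ R\circ\pi$. We identify $S^n$ with $\R^n$, equipped with the probability measure $c(1+|y|^2)^{-n}dy$. Then $k(y)=K_R(ty)$ and $\Gamma(R,t)=\int k$. For $j\ge0$, we have $|y|^j\in L^{q'}$ exactly when $j<\mu$. Note that $\mu>1$. Dots refer to velocities satisfying (A1), along a sequence with $t\to0$ and $R\to\bar R$.

\begin{prop}\label{A1}
\begin{itemize}
\item[(i)] The $L^{q'}$ norms of $k-K(a)$ and of its derivative are $O(t)$. If $\nabla K(a)\to0$, the first is $o(t)$.
\item[(ii)] If $n\ge3$, then $t\partial_t\Gamma=(c\,\Delta K(a)+o(1))t^2$ with $c>0$.
\item[(iii)] There are $t_0>0$ and analytic functions $\Gamma^0,\Gamma^1$ on $SO(n+1)\times(-t_0,t_0)$ such that $\Gamma=\Gamma^0+t^n\log t\,\Gamma^1$ for $0<t<t_0$.
\end{itemize}
\end{prop}

\begin{proof}
Both functions in (i) are bounded by $Ct|y|$, so (i) follows by dominated convergence. For (ii), write $t\partial_t\Gamma=\int ty\cdot(\nabla K_R(ty)-\nabla K_R(0))$ and use $|y|^2\in L^1$.

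For (iii), let $f_R(\rho)$ be the mean of $K_R$ on the sphere $|x|=\rho$. Then
\[
\Gamma=c\,t^n\int_0^\infty f_R(\rho)\,\rho^{n-1}(t^2+\rho^2)^{-n}\,d\rho .
\]
For some $\rho_0>0$ we have $f_R(\rho)=\sum f_j(R)\rho^{2j}$ on $[0,\rho_0]$, with $|f_j|\le C(2\rho_0)^{-2j}$, uniformly for $R$ in a complex neighbourhood of $SO(n+1)$. Let $t_0=\rho_0/2$. The range $\rho>\rho_0$ contributes an analytic function. So does the range $\rho<2t$, after rescaling $\rho$ by $t$.

On the remaining range, expand $(t^2+\rho^2)^{-n}$ in powers of $t^2/\rho^2$. With $\gamma=2j-n-2l$, the general term is
\[
f_j\binom{-n}{l}t^{n+2l}\int_{2t}^{\rho_0}\rho^{\gamma-1}d\rho
=f_j\binom{-n}{l}\times
\begin{cases}\big(t^{n+2l}\rho_0^{\gamma}-2^{\gamma}t^{2j}\big)/\gamma,&\gamma\ne0,\\ t^{n+2l}\log(\rho_0/2t),&\gamma=0.\end{cases}
\]
The resulting power series converge absolutely for $|t|<t_0$.
\end{proof}

Assume now that $d<\mu<d+1$ for an integer $d$. Let $\mathcal P_d$ be the space of polynomials on $\R^n$ of degree at most $d$ that vanish at $0$, with any norm $|\cdot|$. Define $m\in\mathcal P_d$ and a quadratic form $Q_\sigma$ on $\mathcal P_d$ by
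\[
m(y)=\sum_{1\le|\gamma|\le d}t^{|\gamma|}\,\partial^\gamma K_R(0)\,\frac{y^\gamma}{\gamma!},\qquad Q_\sigma(m)=\frac q2\int mAm .
\]

\begin{prop}\label{A2}
We have $\|k-\Gamma\|_{q'}\lesssim|m|+t^\mu$ and $\|\dot k-\dot\Gamma\|_{q'}\lesssim|\dot m|+t^\mu$. If $K$ is not constant, there is $c=c(\bar R)>0$ such that
\[
q\int\dot kAk=dQ_\sigma(m)\dot m+2\mu c\,t^{2\mu}\,\frac{\dot t}t+O(|\dot R|t^{2\mu})+o\big(t^\mu(|m|+|\dot m|+t^\mu)\big).
\]
\end{prop}

\begin{proof}
Let $T_R$ be $K_R$ minus its Taylor polynomial of degree $d$ at $0$. Then $k=K(a)+m+h$, where $h(y)=T_R(ty)$. The functions $T_R$, $x\cdot\nabla T_R$ and $\partial_RT_R$ are bounded by $C\min(|x|^{d+1},|x|^d)$. This majorant, multiplied by $|x|^{-2\mu}$, belongs to $L^{q'}(\R^n,dx)$. Rescaling shows that $t^{-\mu}h$ and $t^{-\mu}\dot h$ are bounded in $L^{q'}(S^n)$. This gives the first two estimates.

These two functions tend to zero pointwise, hence weakly. Since $\mathcal P_d$ is finite-dimensional, the cross terms between $m,\dot m$ and $h,\dot h$ are within the stated error. The operator $A-G$ differs from $pGA$ by an operator of finite rank, so it is compact from $L^{q'}$ to $L^q$. Thus $\int\dot hAh=\int\dot hGh+o(t^{2\mu})$.

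A change of variables gives
\[
\int hGh=c'\,t^{2\mu}\iint\frac{\Phi(x)\Phi(x')}{|x-x'|^{2\nu}}\,dx\,dx',\qquad \Phi(x)=\frac{T_R(x)}{(t^2+|x|^2)^{\mu}},\qquad c'>0 .
\]
In $L^{q'}(\R^n,dx)$ we have $\Phi\to T_{\bar R}|x|^{-2\mu}$, $t\partial_t\Phi\to0$ and $\partial_R\Phi=O(1)$. The function $K_{\bar R}$ is bounded and nonconstant, so it is not a polynomial and $T_{\bar R}\ne0$. The Riesz kernel is positive definite, so the double integral has a positive limit. Differentiating the last formula completes the proof.
\end{proof}

\begin{prop}\label{A3}
On the interval of orders with $d<\mu<d+1$, the form $Q_\sigma$ depends analytically on $\sigma$, and $\partial_\sigma Q_\sigma$ is negative definite on $\mathcal P_d$.
\end{prop}

\begin{proof}
Let $m^{(l)}$ be the component of $m$ in $\cH_l$. Since $q=\lambda_1+1$,
\[
Q_\sigma(m)=\sum_{l\ge2}b_l(\sigma)\|m^{(l)}\|_2^2,\qquad b_l=\frac{1+1/\lambda_1}{2(\lambda_l/\lambda_1-1)} .
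\]
For every order $\sigma'$ in the interval we have $m\in L^{q'(\sigma')}\subset H^{-\sigma'}$, so $\sum l^{-2\sigma'}\|m^{(l)}\|_2^2<\infty$. By Stirling's formula, $|b_l(\sigma)|\le Cl^{-2\operatorname{Re}\sigma}$ in a complex neighbourhood of each point of the interval. So the series is analytic and can be differentiated term by term.

Every factor in \eqref{eig} exceeds $1$ and has positive derivative in $\sigma$. Hence $b_l'<0$ for all $l\ge2$. Finally, a nonzero $m\in\mathcal P_d$ is unbounded, so it does not belong to $\cH_0\oplus\cH_1$.
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{ACH} W. Abdelhedi, H. Chtioui, H. Hajaiej, A complete study of the lack of compactness and existence results of a fractional Nirenberg equation via a flatness hypothesis: Part I, arXiv:1409.5884.
\bibitem{AGP} A. Ambrosetti, J. Garcia Azorero, I. Peral, Perturbation of $\Delta u+u^{(N+2)/(N-2)}=0$, the scalar curvature problem in $\R^N$, and related topics, J. Funct. Anal. 165 (1999).
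\bibitem{B} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, 1989.
\bibitem{BC} A. Bahri, J.-M. Coron, The scalar-curvature problem on the standard three-dimensional sphere, J. Funct. Anal. 95 (1991).
\bibitem{BM} E. Bierstone, P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988).
\bibitem{Br} S. Brendle, Convergence of the Yamabe flow for arbitrary initial energy, J. Differential Geom. 69 (2005).
\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007).
\bibitem{CGY} S.-Y. A. Chang, M. Gursky, P. Yang, The scalar curvature equation on 2- and 3-spheres, Calc. Var. Partial Differential Equations 1 (1993).
\bibitem{CY} S.-Y. A. Chang, P. Yang, A perturbation result in prescribing scalar curvature on $S^n$, Duke Math. J. 64 (1991).
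\bibitem{CL} C.-C. Chen, C.-S. Lin, Prescribing scalar curvature on $S^N$. I. A priori estimates, J. Differential Geom. 57 (2001).
\bibitem{CLO} W. Chen, C. Li, B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006).
\bibitem{G} P. G\'erard, Description du d\'efaut de compacit\'e de l'injection de Sobolev, ESAIM Control Optim. Calc. Var. 3 (1998).
\bibitem{GZ} C. R. Graham, M. Zworski, Scattering matrix in conformal geometry, Invent. Math. 152 (2003).
\bibitem{GNY} A. Grigor'yan, Y. Netrusov, S.-T. Yau, Eigenvalues of elliptic operators and geometric applications, Surv. Differ. Geom. IX (2004).
\bibitem{JLX1} T. Jin, Y. Y. Li, J. Xiong, On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions, J. Eur. Math. Soc. 16 (2014).
\bibitem{JLX2} T. Jin, Y. Y. Li, J. Xiong, On a fractional Nirenberg problem, part II: existence of solutions, Int. Math. Res. Not. (2015).
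\bibitem{JLX3} T. Jin, Y. Y. Li, J. Xiong, The Nirenberg problem and its generalizations: a unified approach, Math. Ann. 369 (2017).
\bibitem{JXZ} T. Jin, J. Xiong, N. Zhou, \L ojasiewicz--Simon inequalities near bubbling configurations for the Yamabe functional on bounded domains, arXiv:2608.30173.
\bibitem{LTWZ} Y. Li, Z. Tang, H. Wang, N. Zhou, Unified results of compactness and existence for prescribing fractional $Q$-curvatures problem, arXiv:2210.06967.
\bibitem{Li} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, I, J. Differential Equations 120 (1995); II, Comm. Pure Appl. Math. 49 (1996).
\bibitem{LY} W. Long, J. Yang, Positive or sign-changing solutions for a critical semilinear nonlocal equation, arXiv:1511.06854.
\bibitem{MM} A. Malchiodi, M. Mayer, Prescribing Morse scalar curvatures: blow-up analysis, arXiv:1812.09457.
\bibitem{MRS} A. Malchiodi, M. Rupflin, B. Sharp, \L ojasiewicz inequalities near simple bubble trees, arXiv:2007.07017.
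\bibitem{PP} G. Palatucci, A. Pisante, A global compactness type result for Palais--Smale sequences in fractional Sobolev spaces, arXiv:1412.8392.
\bibitem{S} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).
\bibitem{WY} J. Wei, S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$, J. Funct. Anal. 258 (2010).
\end{thebibliography}

\end{document}
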